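\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Disorder and the Runaway of Critical Fluctuations\\ at the Abrikosov Transition in Type-II Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the one-loop functional renormalization group (FRG) equations for a type-II superconductor with $n/2$ complex fields, in a magnetic field and with quenched impurities, in $6-\epsilon$ dimensions. Moore and Newman [Phys. Rev. Lett. {\bf 75}, 533 (1995)] observed a numerical runaway of these equations for $n=2$, and found a stable random fixed point for couplings confined to the reciprocal Abrikosov lattice. We prove that for every $n\ge2$, every short-ranged interaction and every non-zero disorder, the coupling functions diverge at a finite length scale, for which we give an explicit bound. For $n=2$ the disorder correlator itself diverges. On a torus with more than $6(n+2)$ flux quanta, every trajectory with positive disorder diverges, and every fixed point with non-negative disorder has an eigenvalue greater than $5\epsilon/6$. The reciprocal-lattice fixed point has an unstable eigenvalue $3n\epsilon/[4(n-1)]$ once the constraint is lifted.
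\end{abstract}

\maketitle

In Abrikosov's mean-field theory \cite{ab} a type-II superconductor enters the mixed phase through a continuous transition. Fluctuations about this theory are unusual, because every state in the lowest Landau level becomes critical at once. Br\'ezin, Nelson and Thiaville \cite{bnt} showed that the upper critical dimension is six, and that a whole coupling function must be renormalized. Their numerical solution of the flow ran away, which is usually taken to signal a first-order transition (for a review see Ref.~\cite{rl}). Impurities are known to cure such runaways in other systems, for example at the Meissner transition \cite{bc} and in coupled Ising models \cite{cardy}. It is therefore natural to ask whether they do so here.

Moore and Newman (MN) \cite{mn,nm} derived the one-loop FRG equations with disorder. For $n=2$ their numerical search found only runaway. They then introduced a model whose couplings are supported on the reciprocal lattice vectors (RLV) of the Abrikosov lattice. For $1<n<4$ this model has a fixed point which is stable against RLV perturbations and has the exponents of the random $O(n)$ model \cite{lub}. The numerical runaway has been used in later work \cite{wh}, but to our knowledge it has not been proved. A numerical search is delicate here, since the stable fixed points known for $n=0$ and $n=\infty$ are singular \cite{mn}. The general theorems on one-loop flows \cite{wz,mi,rs} do not help either. They require finitely many fields and a positive metric on the couplings, and positivity is lost in the replica limit.

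In this Letter we settle the question for the one-loop equations and all $n\ge2$. No trajectory with disorder survives beyond a finite scale. There is thus no random fixed point with short-ranged couplings, and no such trajectory can approach a singular fixed point or a cycle. We also show that on a large torus, where the singular fixed points become ordinary ones, all fixed points of physical sign are unstable. The mechanism is a form of the Harris criterion \cite{harris} imposed at every wave-vector. The flow spreads the disorder over the whole plane of wave-vectors, while an exact identity prevents the interaction from becoming large enough to screen it everywhere.

We begin with the equations of MN. Put $m=n/2$ and $\int_k=\int d^2k/2\pi$, with wave-vectors in units of the inverse magnetic length. The interaction $f(k)$ and the disorder correlator $D(k)$ (written with tildes in Ref.~\cite{mn}) are real and even. Under a change of scale $e^l$ they obey
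\begin{equation}
\begin{aligned}
\partial_l f&=\epsilon f-mf^2-2f\circ f-2ff^*+4f\circ D+2fD^*,\\
\partial_l D&=\epsilon D-2mfD-2f^*D+2DD^*+2D\circ D .
\end{aligned}
\label{flow}
\end{equation}
Here $p\times k=p_xk_y-p_yk_x$ and
\begin{equation}
\alpha^*(k)=\int_p\alpha(p)\cos(p\times k),\qquad
(\alpha\circ\beta)(k)=\int_p\alpha(p)\beta(k-p)\cos^2(p\times k/2).
\end{equation}
Since $D$ is the power spectrum of a random potential, $D\ge0$. The bare Landau-Ginzburg theory has $f_0=ge^{-k^2/2}$ and $D_0=\Delta e^{-k^2/2}$.

We write $\langle\alpha,\beta\rangle=\int_k\alpha\beta$, $\|\alpha\|^2=\langle\alpha,\alpha\rangle$ and $|\alpha|_\infty=\sup|\alpha|$. The map $\alpha\mapsto\alpha^*$ is a rotated Fourier transform, and is a unitary involution on even functions. We have $2\alpha\circ\beta=\alpha\star\beta+\alpha\natural\beta$, where $\star$ is ordinary convolution and $\natural$ is convolution with the extra factor $\cos(p\times k)$. These products are commutative and satisfy
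\begin{equation}
(\alpha\beta)^*=\alpha^*\star\beta^*,\qquad
(\alpha\natural\beta)^*=\alpha\natural\beta^*,\qquad
(\alpha\star\beta)(0)=(\alpha\natural\beta)(0)=\langle\alpha,\beta\rangle .
\label{alg}
\end{equation}
The second identity follows by performing one of the two integrations that define its left side. Both convolutions are bounded pointwise by $\|\alpha\|\|\beta\|$. We also use the standard bound for twisted convolution, $\|\alpha\natural\beta\|\le C\|\alpha\|\|\beta\|$ \cite{fo}. Throughout, $C$ denotes a constant that may change from line to line.

For $\epsilon\ge0$ we remove the linear terms in Eq.~(\ref{flow}) by extracting a factor $e^{\epsilon l}$ from $f$ and $D$, and by using the variable $t=(e^{\epsilon l}-1)/\epsilon$ (or $t=l$ if $\epsilon=0$). Finite $t$ corresponds to finite $l$. A dot denotes $\partial_t$. With $u=mf+f^*$, the disorder obeys
\begin{equation}
\dot D=-2\Gamma D+2D\circ D,\qquad \Gamma=u-D^*.
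\label{D}
\end{equation}
For $n=2$ the direct and exchange vertices cannot be distinguished, and only $u=u^*$ is physical. By Eq.~(\ref{alg}) it satisfies the closed equation
\begin{equation}
\dot u=-u^2-u\star u-\tfrac12u\natural u+4u\circ D+2uD^*.
\label{u}
\end{equation}
In that case we take $(u,D)$ as the unknowns and read $f$ as $u/2$, so that no divergence can come from the redundant part of $f$.

We call a real even function $\alpha\in L^2$ {\em short-ranged} if $\alpha$ and $\alpha^*$ are continuous and vanish at infinity. These functions form a Banach space with norm $\|\alpha\|+|\alpha|_\infty+|\alpha^*|_\infty$, and all the products above are bounded on it. For $D\ge0$ we add to the norm the total weight
\begin{equation}
s=\int_kD=D^*(0),
\end{equation}
and note that $|D^*|\le s$ and $\|D\|^2\le s|D|_\infty$. Picard iteration, with Eq.~(\ref{D}) written using the integrating factor $\exp(2\int\Gamma\,dt)$, gives a unique local solution and preserves $D\ge0$. The solution continues as long as its norm stays bounded. Our first main result is the following.

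{\em (A) Let $n\ge2$ and $\epsilon\ge0$. Let $f_0$ and $D_0$ be short-ranged, with $D_0\ge0$ and not identically zero. Then the solution ends at a finite scale $l_c$, and $|f|_\infty+|f^*|_\infty+|D|_\infty+s$ is unbounded as $l\to l_c$. For $n=2$, the disorder $|D|_\infty+s$ is itself unbounded.}

Neither rotational symmetry nor any condition on the sign or size of $f_0$ is assumed. The proof combines two inequalities.

The first inequality limits the interaction in terms of the disorder. Put $w=u(0)=mf(0)+f^*(0)$. Evaluating the flow equations and their transforms at $k=0$, with the help of Eq.~(\ref{alg}), gives
\begin{equation}
\begin{aligned}
\dot w&=-w^2+2ws-3\langle f,u\rangle+4\langle u,D\rangle,\\
\dot s&=s^2+3\langle D,D^*\rangle-2\langle u,D\rangle .
\end{aligned}
\label{ws}
\end{equation}
Without disorder the first line is the contracted beta function used by Rychkov and Stergiou \cite{rs} to bound fixed points. With disorder it contains the indefinite term $\langle u,D\rangle$. This term cancels in the combination $W=w+2s$, for which
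\begin{equation}
\dot W=6sW-W^2-3\langle f,u\rangle-6\big(s^2-\langle D,D^*\rangle\big).
\label{Wid}
\end{equation}
The last bracket is non-negative, because $D\ge0$ and $|D^*|\le s$. Split $f=f_++f_-$ with $f_\pm^*=\pm f_\pm$. Then $u=(m+1)f_++(m-1)f_-$, and for $m\ge1$ it follows that $\langle f,u\rangle\ge\|u\|^2/(m+1)$. Hence
\begin{equation}
\dot W\le6sW-W^2-\gamma^2\|u\|^2,\qquad \gamma^2=\frac{6}{n+2}.
\label{W}
\end{equation}

The second inequality says that the disorder grows unless $\|u\|$ is much larger than $s$. Suppose for now that $\log D_0\ge-C(1+k^2)$, as is true of the bare theory. Choose a width $\sigma\ge4$ and let $P_0=\sigma^{-2}e^{-k^2/2\sigma^2}$, so that $\int_kP_0=1$. We shall show that
\begin{equation}
s(T)\ge q(T)\equiv q_0\exp\int_0^T\big(cs-\kappa\|u\|\big)\,dt,\qquad
q_0=\exp\langle P_0,\log(D_0/P_0)\rangle>0,
\label{q}
\end{equation}
with $c=2/5$ and $\kappa=2\|P_0\|=\sqrt2/\sigma$. The essential point is that $\kappa$ can be made as small as we please. The method is a time-dependent version of the variational principle of Donsker and Varadhan \cite{dv}.

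Fix $T$ in the interval of existence, and solve the adjoint equation
\begin{equation}
\dot\chi=2\Gamma\chi-2D\circ\chi,\qquad \chi(k,T)=1,
\end{equation}
backwards in $t$. This is a linear equation with bounded coefficients and a non-negative kernel, so $\chi$ lies between two positive constants. The kernel $D(k-p)\cos^2(p\times k/2)$ is symmetric in $k$ and $p$, so $\langle\chi,D\rangle$ is constant in $t$. Jensen's inequality then gives
\begin{equation}
s(T)=\langle\chi(\cdot,0),D_0\rangle\ge q_0\exp\langle P_0,\log\chi(\cdot,0)\rangle .
\label{jensen}
\end{equation}
To estimate the exponent we let $P_0$ spread according to
\begin{equation}
\dot P(k)=\tfrac12\int_{|p|>1}D(p)\,[P(k+p)-P(k)].
\end{equation}
The solution is $P_0$ convolved with an even probability measure. Its transform is
\begin{equation}
P^*(k,t)=\exp\Big\{-\tfrac12\sigma^2k^2-\tfrac12\int_0^tdt'\int_{|p|>1}D(p,t')\,[1-\cos(p\times k)]\Big\}.
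\end{equation}
Thus $0<P^*\le e^{-\sigma^2k^2/2}$, which implies $\|P\|\le\|P_0\|$ and $\langle P,D^*\rangle=\langle P^*,D\rangle\ge0$. Write $c_p(k)=\cos^2(p\times k/2)$ and $e^{x}=\chi(k-p)/\chi(k)$. Differentiating, we find
\begin{equation}
-\partial_t\langle P,\log\chi\rangle=-2\langle P,u\rangle+2\langle P,D^*\rangle+\int_pD(p)J(p),
\label{ent}
\end{equation}
where $J(p)=\int_kP\,(2c_pe^x-x/2)$ for $|p|>1$, and $J(p)=\int_k2Pc_pe^x$ for $|p|\le1$.

For $|p|>1$, minimizing over $x$ gives $2c_pe^x-x/2\ge\frac12+\frac12\log(4c_p)$. We insert the Fourier series $\log(4c_p)=2\sum_{j\ge1}(-1)^{j+1}j^{-1}\cos(j\,p\times k)$. It may be integrated term by term, since it converges in $L^2$ and $p\times k$ modulo $2\pi$ has a bounded density under $P$. The result is
\begin{equation}
J(p)\ge\tfrac12-\sum_{j\ge1}\frac{P^*(jp)}{j}\ge\tfrac12-\sum_{j\ge1}e^{-j^2\sigma^2/2}>\tfrac25 .
\end{equation}
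For $|p|\le1$ we pair $p$ with $-p$, which is allowed because $D$ is even. Shifting $k$ in $J(-p)$ and using $c_p(k-p)=c_p(k)$, we obtain
\begin{equation}
\begin{aligned}
\tfrac12[J(p)+J(-p)]&=\int_kc_p\,[P(k)e^x+P(k-p)e^{-x}]\ge2\int_kc_p\min[P(k),P(k-p)]\\
&\ge1+P^*(p)-\int_k|P(k)-P(k-p)|.
\end{aligned}
\label{small}
\end{equation}
Convolution with a probability measure cannot increase the last integral, and for $P_0$ it is at most $|p|/\sigma$. So this expression is at least $3/4$. The right side of Eq.~(\ref{ent}) is therefore at least $cs-\kappa\|u\|$. Integrating from $0$ to $T$ and using Eq.~(\ref{jensen}) proves Eq.~(\ref{q}).

We now show that Eqs.~(\ref{W}) and (\ref{q}) cannot both hold for all $t$. The argument will be needed twice, so we allow any $0<c\le1$ and introduce a parameter $0<\eta\le1$. Suppose that
\begin{equation}
\theta\equiv\frac{\kappa\sqrt{1+\eta}}{2\gamma}<\frac c6,\qquad\text{and put}\quad b=c-6\theta .
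\label{theta}
\end{equation}
As long as $W\ge-\eta q$, the quantity $V=W+2\eta q$ satisfies $V\ge\eta q>0$. We have $\dot q\le sq$ and $q\le s$, and by the Schwarz inequality $V^2\le(1+\eta)(W^2+10\eta q^2)$. Hence
\begin{equation}
\dot V\le6sV-(W^2+10\eta q^2)-\gamma^2\|u\|^2\le V\Big(6s-\frac{2\gamma\|u\|}{\sqrt{1+\eta}}\Big).
\end{equation}
The terms in $\|u\|$ now cancel, leaving $\partial_t(\log q-\theta\log V)\ge bs$. Define $Z=q\,(\eta q/V)^{\theta/(1-\theta)}$. Then $Z\le q\le s$, and so
\begin{equation}
\dot Z\ge bZ^2,\qquad Z(0)\ge z\equiv q_0\Big(2+\frac{|W(0)|}{\eta q_0}\Big)^{-\theta/(1-\theta)}.
\end{equation}
This regime cannot last longer than $1/(bz)$. If the solution leaves it, or starts outside it, then at that moment $W\le-\eta q\le-\eta z$. From then on Eq.~(\ref{W}) gives $\dot W\le-W^2$, and the solution ends within a further interval $1/(\eta z)$. In all cases it ends at some
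\begin{equation}
t_c\le\big(b^{-1}+\eta^{-1}\big)/z .
\label{tc}
\end{equation}

To apply this, take $\eta=1$, any $\theta\le1/20$, and $\sigma=1/(\gamma\theta)$. Then $\sigma>4$ and $b\ge1/10$, so $t_c\le11/z$. For the bare theory $q_0=\Delta\sigma^2e^{1-\sigma^2}$ and $W(0)=(m+1)g+2\Delta$, and the bound is fully explicit. Since $\theta$ is arbitrary, for fixed $g$, $n$ and $\epsilon>0$ it gives
\begin{equation}
e^{l_c}\le\Delta^{-[1+o(1)]/\epsilon}\qquad(\Delta\to0).
\end{equation}
At the level of the exponent, the interaction cannot postpone the runaway beyond the scale set by disorder in the Gaussian theory.

The assumption on $\log D_0$ is easily removed, because the flow generates it. If $D_0$ is not identically zero, then $(D\circ D)(0)=\|D\|^2>0$. Hence on some short interval $[t_0,t_1]$ we have $D\ge\delta>0$ in a disc $|k|\le\rho\le1$. For $|k|>\rho$, keep in $(D\circ D)(k)$ only those $p$ whose component along $k$ lies in $[\rho/2,3\rho/4]$ and whose transverse component has modulus at most $\min(\rho/4,1/|k|)$. These satisfy $|p|\le\rho$, $c_p\ge3/4$ and $|k-p|\le|k|-\rho/4$. For $|k|\le\rho(1+j/4)$ they fill an area bounded below by a constant times $1/j$. As $\Gamma$ is bounded on $[t_0,t_1]$, Eq.~(\ref{D}) gives, by induction on $j$,
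\begin{equation}
D(k,t)\ge\delta\,\frac{[a(t-t_0)]^j}{(j!)^2}\qquad\text{for }|k|\le\rho(1+j/4),
\end{equation}
with some small $a>0$. Therefore $\log D(k,t_1)\ge-C(1+k^2)$, and we may restart the flow at $t_1$. In particular we may assume from now on that $D_0>0$ everywhere.

It remains to identify what diverges. Let $n>2$, and suppose that $|f|_\infty+|f^*|_\infty+|D|_\infty+s$ stays bounded up to $t_c$. At $k=0$ the flow reads $\dot f(0)=-2\|f\|^2+O(1)$, so $\int_0^{t_c}\|f\|^2dt<\infty$. The flow also gives $\partial_t\|f\|\le C(1+\|f\|)\|f\|$. By Gronwall's inequality $\|f\|$ is bounded. The solution then continues beyond $t_c$, which is a contradiction.

For $n=2$ suppose only that $|D|_\infty+s$ stays bounded, and put $y=\|u\|$. Equation~(\ref{ws}) gives $\dot w\le C-y^2$. Equation~(\ref{D}) gives $\dot D(0)\ge-2(w-s)D(0)$, so $\int_0^tw\,dt'$ is bounded below. Together these imply
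\begin{equation}
\int_0^{t_c}(t_c-t)\,y^2\,dt<\infty .
\label{yint}
\end{equation}
From Eqs.~(\ref{D}) and (\ref{u}) we find $\dot\Gamma=-\Gamma^2+R$, where
\begin{equation}
R=-u\star u-\tfrac12u\natural u+4u\circ D+2u\star D^*-2D\star D^*-D\natural D^*,
\qquad |R|_\infty\le C(1+y^2).
\end{equation}
The function $\Phi=\exp\int_0^t\Gamma\,dt'$ therefore satisfies the linear equation
\begin{equation}
\Phi(t)=1+t\,\Gamma(k,0)+\int_0^t(t-t')R(t')\Phi(t')\,dt'.
\end{equation}
By Eq.~(\ref{yint}) and Gronwall's inequality, $\Phi$ is bounded and converges uniformly in $k$ as $t\to t_c$. The limit is continuous and tends to $1$ at large $k$. It cannot vanish anywhere, because $D\ge D_0/\Phi^2$ and $D$ is bounded. Thus $\Phi$ is bounded away from zero, and
\begin{equation}
|u|_\infty\le|\dot\Phi/\Phi|_\infty+s\le C\Big(1+\int_0^ty^2dt'\Big).
\label{uinf}
\end{equation}
By Eq.~(\ref{yint}) the right side is integrable up to $t_c$. Now Eq.~(\ref{u}) gives $\dot y\le C(1+|u|_\infty)y+Cy^2$. If $y$ were unbounded, this would force $y\ge\mathrm{const}/(t_c-t)$, contrary to Eq.~(\ref{yint}). So $y$ is bounded, and by Eq.~(\ref{uinf}) so is $|u|_\infty$. Again the solution continues beyond $t_c$. This contradiction completes the proof of (A).

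Our second main result concerns singular fixed points, such as constants, delta functions and the RLV combs of MN. Products of these are ill-defined in the plane, so we place the system on a torus threaded by $N$ flux quanta. The projected densities are then built from $N^2$ magnetic translations, which obey the same multiplication law as in the plane. Equation~(\ref{flow}) keeps its form, with
\begin{equation}
k\in\mathbb Z_N^2,\qquad p\times k=\frac{2\pi}{N}(p_1k_2-p_2k_1),\qquad\int_k\to\frac1N\sum_k .
\end{equation}
The identities (\ref{alg}), and hence Eqs.~(\ref{Wid}) and (\ref{W}), are unchanged.

{\em (B) Let $n\ge2$, $\epsilon>0$ and $N>6(n+2)$. Every trajectory with $D_0(k)>0$ for all $k$ diverges at finite $l$. Every fixed point with $D\ge0$, including those with $D=0$, has a real eigenvalue}
\begin{equation}
\lambda\ge\Big(1-\sqrt{\frac{n+2}{6N}}\,\Big)\epsilon>\frac56\,\epsilon .
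\label{lam}
\end{equation}

For the first assertion we repeat the derivation of Eq.~(\ref{q}) with the constant density $P=1/N$. This does not need to spread, and Eq.~(\ref{small}) applies to every $p$, with right side at least $1$. Thus $c=1$ and $\kappa=2/\sqrt N$. The condition $N>6(n+2)$ ensures that Eq.~(\ref{theta}) holds for small $\eta$, and Eq.~(\ref{tc}) follows.

For the second assertion we restore the linear terms of Eq.~(\ref{flow}). At a fixed point Eq.~(\ref{W}) becomes $\gamma^2\|u\|^2\le W(\epsilon+6s-W)$, so that $\|u\|\le(\epsilon+6s)/2\gamma$. Consider the symmetric matrix
\begin{equation}
M\alpha=(\epsilon-2\Gamma)\alpha+2D\circ\alpha ,
\end{equation}
whose off-diagonal entries are non-negative. Its Rayleigh quotient on the constant vector is
\begin{equation}
\epsilon+s+\frac{3D(0)}N-\frac2N\int_ku\ \ge\ \epsilon+s-\frac{\epsilon+6s}{\gamma\sqrt N}\ \ge\ \Big(1-\frac1{\gamma\sqrt N}\Big)\epsilon .
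\label{ray}
\end{equation}
Let $S$ be the support of $D$. The fixed-point equation is $MD=0$. Outside $S$ it says that $D\circ D=0$, so $M$ has no entries connecting $S$ to its complement. On $S$ the vector $D$ is a positive null vector, and by the Perron-Frobenius theorem the largest eigenvalue of that block is zero. The complement of $S$ is therefore non-empty, and its block has an eigenvalue at least as large as the right side of Eq.~(\ref{ray}). On the complement the linearized flow closes:
\begin{equation}
\partial_l\,\delta D=(\epsilon-2\Gamma)\,\delta D+4D\circ\delta D .
\label{lin}
\end{equation}
The full stability matrix is thus block triangular. The entries of the block (\ref{lin}) are no smaller than those of $M$, so neither is its largest eigenvalue. The corresponding eigenvector may be taken non-negative and even. This proves Eq.~(\ref{lam}).

Some condition relating $N$ to $n$ is necessary. At fixed $N$ and $n\to\infty$, the point $mf=\epsilon$, $D=0$ has all eigenvalues equal to $-\epsilon$, and it persists as a stable fixed point at large finite $n$. This is the large-$n$ fixed point discussed by MN. Result (B) shows that it does not survive the thermodynamic limit at any finite $n$.

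The RLV fixed point can be treated exactly. Take a torus made of $L\times L$ Abrikosov cells, with $L\ge2$ and $N=L^2$. The RLV are the $N$ points whose two components are multiples of $L$. Their indicator function $I$ satisfies $I^*=I\circ I=I^2=I$. The fixed point of MN is
\begin{equation}
f=AI,\qquad D=BI,\qquad A=\frac{\epsilon}{2(n-1)},\qquad B=\frac{(4-n)\epsilon}{8(n-1)} .
\end{equation}
Off the lattice $\Gamma=0$. There the perturbation $\delta D=1-I$ gives $4D\circ\delta D=2B(1+I^*)=2B$. It is therefore an eigenvector of Eq.~(\ref{lin}), with
\begin{equation}
\lambda=\epsilon+2B=\frac{3n}{4(n-1)}\,\epsilon .
\end{equation}
This is positive throughout $1<n<4$, and equals $3\epsilon/2$ for $n=2$. There is no conflict with the stability analysis of MN, who allowed only RLV perturbations. Point impurities, however, have weight at every wave-vector, so they couple to this unstable direction.

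Finally we comment on the physical meaning of these results. They concern the one-loop equations, and do not say what happens after the couplings have left the perturbative domain. In particular they do not determine the order of the transition, and they do not exclude the strong-coupling fixed point which the RLV model was meant to represent. Nor have we treated the strictly pure flow in the plane, or $n<2$. What they do establish is that impurities cannot restore a perturbative critical point at the Abrikosov transition, for any finite number of complex fields and any strength of disorder. This is in contrast to the Meissner transition \cite{bc}. For a real superconductor, $n=2$, the flow never reaches its singularity with the disorder remaining bounded. The runaway alone is therefore not evidence that the first-order transition of the clean system survives weak pinning, as has been suggested \cite{wh}. It is equally compatible with a phase dominated by disorder, and deciding between the two requires a non-perturbative treatment.

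\begin{thebibliography}{99}
\bibitem{ab} A. A. Abrikosov, Sov. Phys. JETP {\bf 5}, 1174 (1957).
\bibitem{bnt} E. Br\'ezin, D. R. Nelson and A. Thiaville, Phys. Rev. B {\bf 31}, 7124 (1985).
\bibitem{rl} B. Rosenstein and D. Li, Rev. Mod. Phys. {\bf 82}, 109 (2010); arXiv:0905.4224.
\bibitem{bc} D. Boyanovsky and J. L. Cardy, Phys. Rev. B {\bf 25}, 7058 (1982).
\bibitem{cardy} J. Cardy, J. Phys. A {\bf 29}, 1897 (1996); arXiv:cond-mat/9511112.
\bibitem{mn} M. A. Moore and T. J. Newman, Phys. Rev. Lett. {\bf 75}, 533 (1995); arXiv:cond-mat/9504034.
\bibitem{nm} T. J. Newman and M. A. Moore, Phys. Rev. B {\bf 54}, 6661 (1996).
\bibitem{lub} T. C. Lubensky, Phys. Rev. B {\bf 11}, 3573 (1975).
\bibitem{wh} W.-C. Wu and I. F. Herbut, arXiv:cond-mat/0101224.
\bibitem{wz} D. J. Wallace and R. K. P. Zia, Phys. Lett. A {\bf 48}, 325 (1974).
\bibitem{mi} L. Michel, Phys. Rev. B {\bf 29}, 2777 (1984).
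\bibitem{rs} S. Rychkov and A. Stergiou, SciPost Phys. {\bf 6}, 008 (2019); arXiv:1810.10541.
\bibitem{harris} A. B. Harris, J. Phys. C {\bf 7}, 1671 (1974).
\bibitem{fo} G. B. Folland, {\em Harmonic Analysis in Phase Space} (Princeton University Press, 1989), Chap.~1. Twisted convolution represents the product of Hilbert-Schmidt operators, and is therefore a bounded map $L^2\times L^2\to L^2$.
\bibitem{dv} M. D. Donsker and S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA {\bf 72}, 780 (1975).
\end{thebibliography}

\end{document}
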